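\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\qtype}{\operatorname{Qtype}}
\newcommand{\qf}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{An elementary proof of the enriched count of bitangents to a plane quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Larson--Vogt showed that if one bitangent of a smooth plane quartic is taken as the line at infinity, then the enriched count of the other $27$ is $15\qf{1}+12\qf{-1}$. Their proof rests on the Kass--Wickelgren count of lines on a cubic surface, and so on the theory of enriched Euler classes. We derive both counts from the enriched count of the roots of a polynomial in one variable. We also obtain the signed count of Larson--Vogt for compact real quartics as a winding number.
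\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field in which $2$ is invertible. A smooth plane quartic has $28$ bitangents over $\bar k$, and once one of them is singled out, the others correspond to the $27$ lines on a smooth cubic surface. The number of these lines that are defined over $k$ depends on the surface, but a suitably weighted number does not. Over $\rr$, the weights are signs introduced by Segre \cite{Segre}, and they add up to $3$ (see Finashin--Kharlamov \cite{FK} and Okonek--Teleman \cite{OT}). Over an arbitrary field, Kass--Wickelgren \cite{KW} weight the lines by quadratic forms and obtain the total $15\qf{1}+12\qf{-1}$. Larson--Vogt \cite{LV} define weights for bitangents, match them with the weights of lines on the cubic, and then quote this total.

The difficulty therefore lies in the count on the cubic. Kass--Wickelgren construct an Euler number for relatively oriented vector bundles, identify its local terms with their weights, prove that it does not change when the surface is deformed, and evaluate it on an example. The same Euler number has since been computed by Levine \cite{Levine} with Witt-valued characteristic classes, by Bachmann--Wickelgren \cite{BW} with an integrality theorem, and by Pauli \cite{Pauli} with computer algebra.

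The proof given here stays on one surface and uses no Euler number. Its model is the fact that the signs of the derivative at the real roots of a square-free polynomial of even degree cancel. Fix a line on the cubic, of weight $\tau$. On it lie ten points where it meets other lines and two parabolic points, and together these are the roots of a polynomial of degree $12$. Cancellation for this polynomial shows that the ten lines have total weight $1+\tau$, up to hyperbolic forms. The same formula, applied to the other two sides of a triangle, shows that the remaining sixteen lines have total weight $2(1-\tau)$. The classical count $1+10+16=27$ thus becomes
\[
\tau+(1+\tau)+2(1-\tau)=3.
\]

\subsection{The type of a bitangent}
We write $\GW(k)$ for the Grothendieck--Witt ring and $\qf{a}$ for the class of the form $ax^2$. The Witt ring $\W(k)$ is the quotient of $\GW(k)$ by $\qf{1}+\qf{-1}$, and an element of $\GW(k)$ is determined by its rank and its image in $\W(k)$. We abbreviate $n\qf{1}$ to $n$. For a finite \'etale $k$-algebra $K$, composing forms with the trace defines a map $\Tr_{K/k}$ on either ring. For example, if $K=k[\sqrt D]$, meaning $k[T]/(T^2-D)$ even when $D\in k^*$ is a square, then
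\begin{equation}\label{quad}
\Tr_{K/k}\qf{1}=\qf{2}+\qf{2D}.
\end{equation}
See \cite{Lam} for these notions. All sums over lines or roots are sums over closed points.

\begin{defin}[{\cite[Definition 1.2]{LV}}]
Fix a line $L_\infty\subset\pp^2_k$ defined over $k$, and let $f$ be an equation of a smooth quartic $Q$ in the affine plane $\pp^2\smallsetminus L_\infty$. Let $L$ be a bitangent whose points of contact $p_1,p_2$, possibly equal, are off $L_\infty$. Choose a constant derivation $\partial_L$ over $k(L)$ in a direction transverse to $L$. The \textsf{type} of $L$ is
\[
\qtype_{L_\infty}(L)=\qf{\partial_Lf(p_1)\,\partial_Lf(p_2)}\in\GW(k(L)).
\]
\end{defin}

\subsection{Statement of results}
We reprove both theorems of \cite{LV}. The first concerns real quartics that are compact in the affine plane.

\begin{ithm}[{\cite[Theorem 1]{LV}}]\label{real}
Suppose that a smooth real plane quartic has no real point on the real line $L_\infty$. Then it has exactly four more real bitangents of type $\qf{1}$ than of type $\qf{-1}$. Consequently, the sum of $\Tr_{\rr(L)/\rr}\qtype_{L_\infty}(L)$ over all its bitangents is $16\qf{1}+12\qf{-1}$.
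\end{ithm}

Here a conjugate pair of non-real bitangents always contributes $\qf{1}+\qf{-1}$. If $L_\infty$ is itself a bitangent, it is counted with type $\qf{1}$, as in \cite{LV}. The second theorem is the main one, and holds over any $k$.

\begin{ithm}[{\cite[Theorem 3]{LV}}]\label{main}
If $Q\subset\pp^2_k$ is a smooth quartic and $L_\infty$ is a $k$-rational bitangent of $Q$, then
\[
\sum_{\text{bitangents }L\neq L_\infty}\Tr_{k(L)/k}\qtype_{L_\infty}(L)=15\qf{1}+12\qf{-1}\quad\text{in }\GW(k).
\]
\end{ithm}

Theorem \ref{real} is proved in Section \ref{sec:real}. The proof of Theorem \ref{main} is independent of it and occupies Sections \ref{sec:roots}--\ref{sec:compare}. Apart from basic facts about quadratic forms, it quotes only the classical description of the $27$ lines over $\bar k$, stated at the start of Section \ref{sec:cubic}.

\begin{rem}
Several ingredients are borrowed. Passing to the cubic surface and matching the two notions of type is the strategy of \cite[\S5]{LV}, and the description of the type of a line as a resultant is from \cite{KW}; we prove what we use of both. Section \ref{sec:roots} is classical: it contains a form of Scharlau's reciprocity law and the transfer proof of a theorem of Springer \cite[Chapters VII and IX]{Lam}. Counting lines by means of a triangle goes back to Cayley and Salmon. The steps that we have not found in the literature are Lemma \ref{ten} and the deduction of Theorem \ref{cubic} from it. The unweighted trace form of the $27$ lines, which does depend on the surface, was computed by Bayer-Fluckiger--Serre \cite{BS}.
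\end{rem}

\begin{rem}
Kummer \cite{Kummer} generalizes Theorem \ref{real} using real theta characteristics, and Blomme \cite{Blomme} recovers it from Klein's formula and a formula of Fabricius-Bjerre type. Our proof is a degree argument, as is the original one, but it replaces a vector bundle on a fourfold by a complex-valued function on a cylinder. For lines $L_\infty$ that meet $Q(\rr)$, which we do not treat, see Kummer--McKean \cite{KM}.
\end{rem}

\section{The signed count over $\rr$}\label{sec:real}

\begin{proof}[Proof of Theorem \ref{real}]
If $L_\infty$ is a bitangent, move it slightly. The old line then has conjugate points of contact, so it has type $\qf{1}$, and the other real bitangents keep their types by continuity. We may therefore assume that the quartic part $f_4$ of the affine equation $f$ is positive definite and not a square.

Identify the real affine plane with $\cc$. As $(b,\theta)$ runs over the cylinder $\rr\times\rr/2\pi\zz$, the parametrized line $s\mapsto e^{i\theta}(s+ib)$ runs over every affine line twice. Completing the square gives a unique expression
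\begin{equation}\label{square}
\frac{f(e^{i\theta}(s+ib))}{f_4(e^{i\theta})}=g(s)^2+\xi s+\eta,
\end{equation}
with $g$ a real monic quadratic and $\xi,\eta\in\rr$. The zeros of the smooth function $\Gamma_f(b,\theta)=\eta+i\xi$ are the real bitangents.

At such a zero, let $h(s)$ be the derivative of $f$ in the normal direction $ie^{i\theta}$, restricted to the line and divided by $f_4(e^{i\theta})$. On the line, $f$ and its tangential derivative are divisible by $g$. Differentiating \eqref{square} therefore gives
\[
\eta_b+\xi_b s\equiv h,\qquad \eta_\theta+\xi_\theta s\equiv sh \pmod g.
\]
So the Jacobian matrix of $\Gamma_f$ is the matrix of multiplication by $h$ on $\rr[s]/(g)$. Its determinant is the product of the values of $h$ at the roots of $g$. This is nonzero because the quartic is smooth, and its sign is the type of the bitangent.

Let $\omega(b)$ be the winding number of the loop $\Gamma_f(b,\cdot)$ about $0$. By the argument principle, twice the signed count equals $\omega(b)-\omega(-b)$ for large $b$. Reversing a line replaces $s$ by $-s$, so $\Gamma_f(-b,\theta+\pi)=\overline{\Gamma_f(b,\theta)}$ and $\omega(-b)=-\omega(b)$. Hence the signed count is $\omega(b)$.

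Substituting $bs$ for $s$ in \eqref{square} shows that $b^{-4}\eta+ib^{-3}\xi$ converges uniformly to $\Gamma_{f_4}(1,\theta)$ as $b\to\infty$. The limit loop avoids $0$, because $f_4$ is not a square, so its winding number is the signed count. In the convex cone of positive definite binary quartics, the squares form a closed submanifold of codimension $2$, whose complement is connected. We may thus compute with $f_4(\zeta)=|\zeta|^4+\varepsilon\operatorname{Re}\zeta^4$ for small $\varepsilon>0$. Then
\[
f_4(e^{i\theta}(s+i))=(s^2+1)^2+\tfrac{\varepsilon}{2}\left(e^{4i\theta}(s+i)^4+e^{-4i\theta}(s-i)^4\right)
\]
and $g=s^2+1+O(\varepsilon)$. Setting $s=i$ in the polynomial identity \eqref{square} gives $\Gamma_{f_4}(1,\theta)=8\varepsilon e^{4i\theta}+O(\varepsilon^2)$, which winds $4$ times. Finally, a real form of rank $28$ and signature $4$ is $16\qf{1}+12\qf{-1}$.
\end{proof}

\section{The enriched count of the roots of a polynomial}\label{sec:roots}

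Let $\Psi\in k[r]$ be a nonzero polynomial whose roots lie in a separable extension of $k$. Repeated roots are allowed. If the expansion of $\Psi$ at a root $\rho$ begins with $c(r-\rho)^\mu$, define the \textsf{local index} $\ind_\rho\Psi\in\W(k(\rho))$ to be $\qf{c}$ for odd $\mu$ and $0$ for even $\mu$.

\begin{lem}\label{roots}
If $\Psi$ has degree $n$ and leading coefficient $a$, then in $\W(k)$
\[
\sum_\rho\Tr_{k(\rho)/k}\ind_\rho\Psi=\begin{cases}0&\text{if $n$ is even,}\\ \qf{a}&\text{if $n$ is odd.}\end{cases}
\]
\end{lem}

\begin{proof}
On $k[r]/(\Psi)$, consider the bilinear form sending $(g,h)$ to the sum of the residues of $gh\,dr/\Psi$ at all roots in $\bar k$. This sum is the coefficient of $r^{-1}$ in the expansion of $gh/\Psi$ at infinity. In the basis $1,r,\dots,r^{n-1}$, the Gram matrix therefore has $1/a$ along the antidiagonal and zeros above it. The first $\lfloor n/2\rfloor$ basis vectors span a totally isotropic subspace $I$, and the Witt class is that of $I^\perp/I$, which is the right side of the formula.

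By the Chinese remainder theorem and separability, the same space is the orthogonal sum of the rings $k(\rho)[r]/(r-\rho)^\mu$. On each of these, the form is the trace of the $k(\rho)$-valued form given by the residue at $\rho$. In the basis of powers of $r-\rho$, the latter has a Gram matrix of the same shape, with $1/c$ along the antidiagonal. So its Witt class is $\ind_\rho\Psi$.
\end{proof}

\begin{cor}\label{odd}
If $k'/k$ is separable of odd degree, then $\W(k)\to\W(k')$ is injective.
\end{cor}

\begin{proof}
Write $k'=k(\rho)$, and let $\Psi$ be the monic minimal polynomial of $\rho$. For $S\in\W(k)$, Lemma \ref{roots} gives $\Tr_{k'/k}\big(\qf{\Psi'(\rho)}\,S_{k'}\big)=\big(\Tr_{k'/k}\qf{\Psi'(\rho)}\big)\,S=S$.
\end{proof}

\section{Lines on smooth cubics}\label{sec:cubic}

Let $V\subset\pp^3_k$ be a smooth cubic surface with equation $F$. We use the following classical facts over $\bar k$ (see \cite[\S7]{Reid} or \cite[Chapter IV, \S2.5]{Shaf}). \emph{The surface contains exactly $27$ lines. Among the planes through any one line $\ell$, exactly five have a singular residual conic, and each of these five conics consists of two distinct lines other than $\ell$.} We write $N(\ell)$ for this set of ten lines, which are all the other lines meeting $\ell$.

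\subsection{The type of a line}
If $\ell\subset V$ is given by $u=v=0$, write $F=uP+vR$. On $\ell$, the quadratic forms $P$ and $R$ are the partial derivatives $F_u$ and $F_v$, so they have no common zero. In particular $aP+bR=0$ has no nonzero solution in linear forms $a,b$ on $\ell$. This says that $\ell$ has no first-order deformation in $V$, so $k(\ell)/k$ is separable. The \textsf{type} of $\ell$ is
\[
\tau(\ell)=\qf{\Res(P|_\ell,R|_\ell)}.
\]
Changing coordinates or rescaling $F$ multiplies the resultant by a square. Represent the two zeros of $R$ on $\ell$ by vectors $e_1,e_2$ that are either both rational or conjugate over the field of definition. Then the product formula for the resultant gives
\begin{equation}\label{product}
\tau(\ell)=\qf{P(e_1)P(e_2)}.
\end{equation}

For a Galois-stable set $X$ of lines on $V$, put
\[
[X]=\sum_{m\in X}\Tr_{k(m)/k}\tau(m)\in\W(k).
\]
This is the class of a scaled trace form on the \'etale algebra of $X$, so it is compatible with extension of scalars. By Corollary \ref{odd}, formulas for $[X]$ may be checked after a separable extension of odd degree.

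\subsection{The ten lines meeting a fixed line}

\begin{lem}\label{ten}
If $\ell\subset V$ is defined over $k$, then $[N(\ell)]=1+\tau(\ell)$.
\end{lem}

\begin{proof}
Take coordinates $[x,y,u,v]$ with $\ell=\{u=v=0\}$. Put $e_r=(r,1,0,0)$, and write $P(r)$ and $R(r)$ for the values of $P$ and $R$ at $e_r$. The residual conic in the plane $u=tv$ is
\[
C_t(x,y,v)=F(x,y,tv,v)/v,\qquad\text{with}\qquad C_t(e_r)=tP(r)+R(r).
\]
Thus $e_r$ lies on $C_t$ exactly when $t=\pi(r)$, where $\pi=-R/P\colon\ell\to\pp^1$ is a double cover. We have $\pi'=J/P^2$, where $J=RP'-R'P$ is a quadratic with discriminant $4d$ and $d=\Res(P|_\ell,R|_\ell)$. Let $\Delta(t)$ be the determinant of the symmetric matrix of $C_t$. The rows of this matrix have entries of degrees at most $(1,1,2)$, $(1,1,2)$ and $(2,2,3)$ in $t$, so $\deg\Delta\le5$.

Call a point of $\ell$ \emph{special} if it lies on a line of $N(\ell)$ or is a ramification point of $\pi$ (a parabolic point). After an extension of odd degree if $k$ is finite, we can choose the coordinates so that neither $y$ nor $P$ vanishes at a special point. Then $\Delta$ has five simple roots $t_j$, and $J$ and each $t_jP+R$ have degree exactly $2$ in $r$. Hence
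\[
\Psi=P^5\,\Delta(\pi)\,J=P^7\,\Delta(\pi)\,\pi'
\]
is a polynomial of degree $12$ in $r$. Its roots are the special points, which are separable over $k$. We claim that each root $\rho$ satisfies
\begin{equation}\label{local}
\ind_\rho\Psi+[\text{lines of $N(\ell)$ through $e_\rho$}]=
\begin{cases}0&\text{if }J(\rho)\ne0,\\ \qf{2}&\text{if }J(\rho)=0\end{cases}
\qquad\text{in }\W(k(\rho)).
\end{equation}
Granting this, take traces and sum over $\rho$. The local indices cancel by Lemma \ref{roots}, and \eqref{quad} gives
\[
[N(\ell)]=\Tr_{k[\sqrt d]/k}\qf{2}=1+\qf{d},
\]
as required.

To prove \eqref{local}, put $t=\pi(\rho)$ and $\dot C=\partial C_t/\partial t$, so that $\dot C(e_\rho)=P(\rho)$. Write $\sim$ for equality up to nonzero squares. We need two formulas for the case where $C_t$ is singular, with vertex $n$. First, if $m$ is a component through $e_\rho$, then $C_t=\lambda\lambda'$ over $k(m)$, with $\lambda$ vanishing on $m$. So $F=(u-tv)G+\lambda\cdot v\lambda'$, where $G$ restricts to $\dot C$ on the plane. The zeros of $v\lambda'$ on $m$ are $e_\rho$ and $n$, and \eqref{product} gives
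\begin{equation}\label{typem}
\tau(m)=\qf{P(\rho)\,\dot C(n)}.
\end{equation}
Second, if $C_t=\alpha X^2+\gamma Y^2$ for independent linear forms $X$ and $Y$, then differentiating the determinant at the matrix $\operatorname{diag}(\alpha,\gamma,0)$ gives
\begin{equation}\label{deriv}
\Delta'(t)\sim\alpha\gamma\,\dot C(n).
\end{equation}

Suppose that $J(\rho)\neq0$. Then $C_t$ is singular and meets $\ell$ in two distinct points. Exactly one component $m$ passes through $e_\rho$, so $C_t$ splits over $k(\rho)$ and we may take $\alpha\gamma=-1$ in \eqref{deriv}. Therefore
\[
\Psi'(\rho)=P(\rho)^7\Delta'(t)\,\pi'(\rho)^2\sim-P(\rho)\,\dot C(n),
\]
and $\ind_\rho\Psi=-\tau(m)$ by \eqref{typem}.

Suppose instead that $J(\rho)=0$. Then $tP+R=\alpha(r-\rho)^2$ with $\alpha\ne0$, so
\[
\pi(r)-t=-\frac{\alpha}{P(\rho)}(r-\rho)^2+\cdots,\qquad \pi'(r)=-\frac{2\alpha}{P(\rho)}(r-\rho)+\cdots.
\]
Completing the square gives $C_t=\alpha X^2+2\beta yv+\gamma v^2$, with $X$ of the form $x-\rho y+\kappa v$. Thus $\Delta(t)=-\alpha\beta^2$.
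\begin{itemize}
\item If $\beta\ne0$, no line of $N(\ell)$ passes through $e_\rho$, and $\Psi'(\rho)=2\alpha^2\beta^2P(\rho)^6$. So $\ind_\rho\Psi=\qf{2}$.
\item If $\beta=0$, then $n=e_\rho$ and $\Delta'(t)\sim\alpha\gamma P(\rho)$ by \eqref{deriv}. So $\Psi$ has a triple root with leading coefficient $2\alpha^2P(\rho)^5\Delta'(t)$, and $\ind_\rho\Psi=\qf{2\alpha\gamma}$. The two lines through $e_\rho$ are defined over $k(\rho)[\sqrt{-\alpha\gamma}]$ and have type $\qf{1}$ by \eqref{typem}. By \eqref{quad} they contribute $\qf{2}+\qf{-2\alpha\gamma}$, and the sum is again $\qf{2}$. \qedhere
\end{itemize}
\end{proof}

\subsection{All $27$ lines}
The Kass--Wickelgren count \cite[Theorem 2]{KW} over $k$ now follows from a triangle.

\begin{thm}\label{cubic}
We have $\sum_{m\subset V}\Tr_{k(m)/k}\tau(m)=15\qf{1}+12\qf{-1}$ in $\GW(k)$.
\end{thm}

\begin{proof}
Both sides have rank $27$, so we must show that the left side is $3$ in $\W(k)$. Since $27$ is odd, some line $\ell$ is defined over an extension of odd degree. Since $5$ is odd, one of the five planes through $\ell$ with singular residual conic is defined over a further extension of odd degree. By Corollary \ref{odd}, we may assume that $\ell$ and this plane $\Pi$ are defined over $k$. Write $\Pi\cap V=\ell\cup\ell'\cup\ell''$ and $\tau(\ell)=\qf{d}$. Let $K=k[\sqrt D]$ be the \'etale algebra of the pair $\{\ell',\ell''\}$.

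A line of $V$ outside $\Pi$ meets $\Pi$ in one point. This point lies on exactly one side of the triangle, because at a vertex $\Pi$ is the tangent plane and contains every line of $V$ through that vertex. So the set $Y$ of lines skew to $\ell$ is the disjoint union of $N(\ell')\smallsetminus\{\ell,\ell''\}$ and $N(\ell'')\smallsetminus\{\ell,\ell'\}$. Apply Lemma \ref{ten} to $\ell'$ over $K$ (that is, to each of the two lines if $K=k\times k$). Since $\tau(\ell')$ and $\tau(\ell'')$ are conjugate, they have the same trace, and we get
\[
[Y]=\Tr_{K/k}\big(1+\tau(\ell')-\qf{d}-\tau(\ell'')\big)=(1-\qf{d})(\qf{2}+\qf{2D}).
\]

Choose coordinates with $\Pi=\{u=0\}$. The zeros of $R$ on $\ell$ are then $\ell\cap\ell'$ and $\ell\cap\ell''$, so $d$ is a norm from $K$ by \eqref{product}. Multiplication by an element of norm $d$ scales the norm form $1-\qf{D}$ by $d$. Hence $(1-\qf{d})(1-\qf{D})=0$, and we may replace $\qf{2D}$ by $\qf{2}$ in the formula for $[Y]$. Also $\qf{2}+\qf{2}=2$, because $2x^2+2y^2=(x+y)^2+(x-y)^2$. Therefore
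\[
\tau(\ell)+[N(\ell)]+[Y]=\qf{d}+(1+\qf{d})+2(1-\qf{d})=3.\qedhere
\]
\end{proof}

\section{Comparison with bitangents}\label{sec:compare}

Let $Q$ and $L_\infty=\{z=0\}$ be as in Theorem \ref{main}. Since $2$ is invertible, the restriction of the equation of $Q$ to any bitangent is a constant times a square over the field of that bitangent. After rescaling, $Q$ therefore has a homogeneous equation
\[
f=q(x,y)^2+z\,c(x,y,z).
\]
As $Q$ is smooth, $q$ and $c$ have no common zero on $L_\infty$. Let $V\subset\pp^3_k$ be the cubic surface with equation $F=zw^2+2qw-c$, so that
\begin{equation}\label{cover}
zF=(zw+q)^2-f.
\end{equation}

\begin{lem}\label{compare}
The surface $V$ is smooth. Forgetting $w$ gives a bijection $\tilde L\mapsto L$ from the lines on $V$ to the bitangents other than $L_\infty$. It preserves fields of definition, and $\tau(\tilde L)=\qtype_{L_\infty}(L)$.
\end{lem}

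\begin{proof}
Where $z\neq0$, smoothness of $V$ follows from that of $Q$ by \eqref{cover}. On the plane $z=0$, the forms $F=2qw-c$ and $F_w=2q$ vanish together only at $o=[0,0,0,1]$, where $F_z\ne0$.

The plane $z=0$ is tangent to $V$ at $o$, and its section $2qw=c$ is geometrically irreducible. So no line of $V$ lies in this plane or passes through $o$. Each line of $V$ is therefore the graph of a linear form $w$ over a line $L\ne L_\infty$, and $f|_L=(zw+q)^2$ shows that $L$ is a bitangent. Conversely, let $L\neq L_\infty$ be a bitangent. The point $L\cap L_\infty$ is not on $Q$, since $Q$ has only one tangent line at each point. Hence $f|_L=g^2$ for a unique quadratic form $g$ on $L$ that agrees with $q$ at this point, and $g$ is defined over $k(L)$. The graph $\tilde L$ of $w=(g-q)/z$ is the unique line of $V$ over $L$.

To compare types, change the coordinates $x,y$ over $k(L)$ so that $L=\{y=0\}$, keeping $z$. On $\tilde L$ we can take $P=F_y$ and $R=F_w=2g$. The zeros of $R$ lie over the points of contact $p_1,p_2$, and we normalize them by $z=1$. There $zw+q=0$, so \eqref{cover} gives $F_y=-f_y$. By \eqref{product},
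\[
\tau(\tilde L)=\qf{f_y(p_1)f_y(p_2)}=\qtype_{L_\infty}(L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{compare}, the sum in Theorem \ref{main} agrees term by term with the sum in Theorem \ref{cubic}, which is $15\qf{1}+12\qf{-1}$.
\end{proof}

\end{document}
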